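\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\re}{Re}

\title{A short proof of sharp integrability for Brownian motion\\
in parabola-shaped regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ba\~nuelos and Carroll found the sharp order of exponential integrability
of the exit position of Brownian motion from
$\{(x,y)\in\R\times\R^{n-1}:x>0,\ |y|<Ax^\alpha\}$, $0<\alpha<1$.
We give a short proof, the same in all dimensions, that uses one explicit
family of harmonic functions, a Taylor expansion and optional stopping.
It also decides the critical case for $n\ge3$, which their paper left open.
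In a separate section we use the same functions to find the exact
asymptotics of the tail, as asked by Ba\~nuelos and DeBlassie.
\end{abstract}

\section{Introduction}

Fix $n\ge2$, $A>0$ and $0<\alpha<1$, and let
\[
D=\{(x,y)\in\R\times\R^{n-1}:\ x>0,\ |y|<Ax^\alpha\}.
\]
Let $B$ be Brownian motion in $\R^n$, started at $z\in D$ under $P_z$.
Its exit time $\tau$ from $D$ is almost surely finite, since $D$ lies in a
half-space. Put
\[
R=|B_\tau|,\qquad R^*=\max_{[0,\tau]}|B|.
\]
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in the unit
ball of $\R^{n-1}$, and set
\[
j=\sqrt{\lambda_1},\qquad \beta=1-\alpha,\qquad
\kappa=\frac{j}{A\beta},\qquad \gamma=\frac{\alpha(n-2)}2 .
\]
For $n=2$ we have $j=\pi/2$.

\begin{theorem}\label{main}
For every $n\ge2$, $z\in D$ and $b>0$,
\[
\lim_{t\to\infty}t^{-\beta}\log P_z(R>t)=-\kappa,
\qquad\text{and}\qquad
E_z\,e^{bR^\beta}<\infty\iff b<\kappa .
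\]
The same holds with $R^*$ in place of $R$.
\end{theorem}

In particular, $E_z\,e^{bR^a}$ is finite for every $b>0$ if $0<a<\beta$, and
for no $b>0$ if $a>\beta$.

\paragraph{Previous work.}
Except for the case $b=\kappa$, $n\ge3$, which they left open,
Theorem~\ref{main} is the main result of Ba\~nuelos and Carroll
\cite[Theorems 2 and 3, with Theorem 1 for $R^*$]{BC}. In the plane they use
the Ahlfors--Warschawski estimates for conformal maps. For $n\ge3$ their
upper bound comes from Carleman's method. For the lower bound they
transplant a Bessel-type operator conformally to a strip, control its
coefficients by a theorem of Carroll and Hayman on the derivative of the
conformal map, and construct subsolutions of the perturbed equation.

DeBlassie \cite{De} extended the logarithmic asymptotics to more general
domains of sublinear growth, using $h$-transforms and Green functions.
Ramachandran \cite{Ra} recovered the exponent $\kappa$ from his asymptotics
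for positive harmonic functions in cylinder-like domains. Harmonic functions
in horns had also been estimated by Cranston and Li \cite{CL}. These papers
treat more general domains than we do.

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{main}, all of which is in
Section~\ref{sec:proof}. We average the holomorphic function
$(1+w)^{-p}e^{\kappa w^\beta}$ over the planes through the axis of $D$. The
result is exactly harmonic in $\R^n$, so there is no differential inequality
to verify. Far out on $\partial D$ it has the sign of $p-\gamma$. Optional
stopping then gives the upper bound when $p>\gamma$ and the lower bound when
$p<\gamma$. The only other tools are the strong Markov property, the interior
Harnack inequality and the first eigenfunction of a ball. We need no
conformal map, Carleman inequality, Green function or boundary Harnack
principle.

Ba\~nuelos and DeBlassie \cite[after Corollary 1.5]{BD} asked for the
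asymptotics of $P_z(R>t)$ ``without the logs''. The same functions give the
answer.

\begin{theorem}\label{exact}
For every $n\ge2$ and $z\in D$ there is a constant $c(z)\in(0,\infty)$, given
by \eqref{const} below, such that
\[
P_z(R>t)\sim c(z)\,t^{\gamma}e^{-\kappa t^\beta}\qquad(t\to\infty).
\]
\end{theorem}

This is proved in Section~\ref{sec:exact}, which is not needed for
Theorem~\ref{main}. To my knowledge, Theorem~\ref{exact} and the critical
case of Theorem~\ref{main} are new for $n\ge3$.

Below, $c$ and $C$ denote positive constants that may change from line to
line. They may depend on the starting point $z$, but never on $t$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection*{The harmonic functions}

Write $\langle\cdot\rangle$ for the average over unit vectors
$\theta\in\R^{n-1}$ (so $\theta=\pm1$ if $n=2$), and let
\[
\psi(r)=\av{e^{ir\theta_1}} .
\]
The function $\psi(|y|)=\langle e^{iy\cdot\theta}\rangle$ is the smooth
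radial solution of $\Delta\phi+\phi=0$ in $\R^{n-1}$ with $\phi(0)=1$. The
first Dirichlet eigenfunction of the unit ball is radial and positive, so it
is a multiple of $\psi(j|y|)$. Thus
\begin{equation}\label{psi}
r\psi''+(n-2)\psi'+r\psi=0,\qquad
\psi>0\ \text{on }[0,j),\qquad \psi(j)=0,\qquad \psi'(j)<0 .
\end{equation}
The last inequality is strict by uniqueness for the differential equation.

Let $f(w)$ be continuous for $\re w\ge0$, holomorphic for $\re w>0$, and real
on $[0,\infty)$. Following Laplace and Whittaker (see \cite[\S18.3]{WW} for
$n=3$), put
\[
U[f](x,y)=\av{f(x+i\,y\cdot\theta)}=\av{f(x+i|y|\theta_1)} .
\]
This function is real, by the symmetry $\theta\mapsto-\theta$, and continuous
for $x\ge0$. It is harmonic for $x>0$, because
$\Delta f(x+i\,y\cdot\theta)=(1-|\theta|^2)f''=0$. On the axis it equals
$f(x)$. For $p\in\R$ we take, with principal branches,
\[
f_p(w)=(1+w)^{-p}e^{\kappa w^\beta},\qquad u_p=U[f_p].
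\]

To a point $\zeta=(x,y)\in\overline D$ with $x>0$ we attach the numbers
\[
r=\frac{j|y|}{Ax^\alpha}\in[0,j],\qquad \eps=\frac1{\kappa\beta x^\beta}.
\]
Then $r=j$ on $\partial D$, and $|y|=x\eps r$. Hence
$|\zeta|=x(1+O(\eps^2))$ as $\zeta\to\infty$ in $\overline D$, and so
\begin{equation}\label{mod}
|\zeta|^\beta=x^\beta+O(\eps),\qquad f_p(|\zeta|)=f_p(x)\,(1+O(\eps)).
\end{equation}

\begin{lemma}
Fix $p\in\R$. As $x\to\infty$, uniformly in $r\in[0,j]$,
\begin{equation}\label{key}
\frac{u_p(x,y)}{f_p(x)}
=\Bigl(1+\frac\alpha2\,\eps r^2\Bigr)\psi(r)
+(\gamma-p)\,\eps\, r\psi'(r)+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=r\theta_1$ and $w=x+i|y|\theta_1=x(1+i\eps\eta)$. The binomial
series and the bound $1/x=O(\eps)$ give
\begin{equation}\label{taylor}
\kappa w^\beta=\kappa x^\beta+i\eta+\frac\alpha2\,\eps\eta^2+O(\eps^2),
\qquad
\frac{1+w}{1+x}=1+i\eps\eta+O(\eps^2).
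\end{equation}
Therefore
\[
\frac{f_p(w)}{f_p(x)}
=e^{i\eta}\Bigl(1+\frac\alpha2\,\eps\eta^2-ip\,\eps\eta\Bigr)+O(\eps^2).
\]
Now average over $\theta$, using $\langle e^{i\eta}\rangle=\psi(r)$,
$\langle i\eta e^{i\eta}\rangle=r\psi'(r)$ and, by \eqref{psi},
\[
\langle\eta^2e^{i\eta}\rangle=-r^2\psi''(r)=r^2\psi(r)+(n-2)r\psi'(r).\qedhere
\]
\end{proof}

\subsection*{Optional stopping}

For $t>|z|$ let $T$ be the exit time from the bounded set
$D\cap\{|\zeta|<t\}$. If $R^*\ge t$, then $B_T$ lies on the cap
$\Gamma_t=\overline D\cap\{|\zeta|=t\}$. Otherwise $B_T=B_\tau\in\partial D$.
So every function $u$ that is harmonic in $D$ and continuous on $\overline D$
satisfies
\begin{equation}\label{stop}
u(z)=E_z[u(B_\tau);\,R^*<t]+E_z[u(B_T);\,R^*\ge t].
\end{equation}
From now on $t$ is large.

\paragraph{Step 1: the upper bound.}
Take $p=\gamma+\alpha>\gamma$. By \eqref{psi} there is $r_0\in(0,j)$ with
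$r\psi'(r)\le-c$ on $[r_0,j]$. On that interval the first term of
\eqref{key} is nonnegative and the second is at least $c\eps$. On $[0,r_0]$
the first term is at least $c$ and the others tend to $0$. Hence
$u_p\ge c\eps f_p(x)$ in $\overline D$ for large $x$. It follows that
$u_p\ge-C$ on $\overline D$ and, by \eqref{mod}, that
$u_p\ge ct^{-\beta}f_p(t)$ on $\Gamma_t$. Now \eqref{stop} gives
$u_p(z)\ge-C+ct^{-\beta}f_p(t)P_z(R^*\ge t)$, that is,
\begin{equation}\label{upper}
P_z(R^*\ge t)\le C\,t^{\gamma+1}e^{-\kappa t^\beta}.
\end{equation}

\paragraph{Step 2: the lower bound for $R^*$.}
Take $p=-\beta<\gamma$. By \eqref{key} with $r=j$, we have $u_p<0$ on
$\partial D$ for large $x$. So $u_p\le M$ on $\partial D$ for some $M>0$.
Also $u_p\le Cf_p(t)$ on $\Gamma_t$, by \eqref{mod} and \eqref{key}. Since
$u_p(x,0)=f_p(x)\to\infty$, we can fix $z_0\in D$ with $u_p(z_0)\ge M+1$.
Now \eqref{stop} gives $M+1\le M+Cf_p(t)P_{z_0}(R^*\ge t)$, that is,
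\[
P_{z_0}(R^*\ge t)\ge c/f_p(t).
\]

\paragraph{Step 3: from $R^*$ to $R$.}
A point $\zeta\in\Gamma_t$ is within distance $At^\alpha$ of $\partial D$,
and hence of a supporting hyperplane of the convex set $D$. So at least a
fixed fraction $c$ of the sphere of radius $2At^\alpha$ about $\zeta$ lies
outside $D$. Brownian motion from $\zeta$ first hits this sphere at a
uniformly distributed point. If that point is outside $D$, then
$R\ge t-2At^\alpha$. By the strong Markov property at $T$,
\[
P_{z_0}(R\ge t-2At^\alpha)\ge c\,P_{z_0}(R^*\ge t)\ge c/f_p(t).
\]
Apply this with $t'=t+3At^\alpha$ in place of $t$. We have
$t'-2A(t')^\alpha>t$, and $f_p(t')\le Cf_p(t)$ because
$(t')^\beta=t^\beta+O(1)$. Thus $P_{z_0}(R>t)\ge c/f_p(t)$. The function
$z\mapsto P_z(R>t)$ is nonnegative and harmonic in $D$, so Harnack's
inequality gives, for every $z\in D$,
\begin{equation}\label{lower}
P_z(R>t)\ge c/f_p(t)\ge c\,t^{-\beta}e^{-\kappa t^\beta}.
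\end{equation}

\paragraph{Conclusion.}
Since $R\le R^*$, the bounds \eqref{upper} and \eqref{lower} both hold for
each of the two variables. This gives the limit in Theorem~\ref{main}.
Finally,
\[
E_z\,e^{bR^\beta}=1+b\beta\int_0^\infty t^{\beta-1}e^{bt^\beta}P_z(R>t)\,dt,
\]
and likewise for $R^*$. If $b<\kappa$, the integral converges by
\eqref{upper}. If $b\ge\kappa$, the integrand is eventually at least $c/t$ by
\eqref{lower}, and the integral diverges. Theorem~\ref{main} is proved.\qed

\section{A complement: proof of Theorem \ref{exact}}\label{sec:exact}

Write $F=f_\gamma$ and $\ell=1/(j|\psi'(j)|)$. Since
$1/F(t)\sim t^\gamma e^{-\kappa t^\beta}$, it suffices to show that
$F(t)P_z(R>t)$ converges to
\begin{equation}\label{const}
c(z)=\ell\,\bigl(u_\gamma(z)-E_z\,u_\gamma(B_\tau)\bigr),
\end{equation}
and that this number is finite and positive.

\paragraph{Step 1: the order of magnitude.}
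We claim that, for large $t$,
\begin{equation}\label{two}
c/F(t)\le P_z(R>t)\le P_z(R^*\ge t)\le C/F(t).
\end{equation}
Let $v_\pm=u_\gamma\pm u_{\gamma+\beta/2}$. By \eqref{mod} and \eqref{key},
$v_\pm(\zeta)=F(|\zeta|)(\psi(r)+o(1))$ as $\zeta\to\infty$ in $\overline D$.
On $\partial D$, for large $x$, \eqref{key} gives
\begin{equation}\label{bdry}
|u_\gamma|\le Cx^{-2\beta}F(x),\qquad
u_{\gamma+\beta/2}\ge cx^{-3\beta/2}F(x),
\end{equation}
so $v_-<0<v_+$ there. Steps 2 and 3 of Section~\ref{sec:proof}, with $v_-$
and $F$ in place of $u_p$ and $f_p$, give the lower bound in \eqref{two}.

For the upper bound, use \eqref{psi} to choose $k>1$ with $\psi(kj)<0$, and
then $N>0$ with $N\psi(r)-\psi(kr)>0$ on $[0,j]$. Let
$v=-U[e^{k\kappa w^\beta}]$. By \eqref{mod} and \eqref{taylor},
\[
v(\zeta)=e^{k\kappa|\zeta|^\beta}\bigl(-\psi(kr)+o(1)\bigr),
\]
so $v>0$ on $\partial D$ for large $x$. Consider
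\[
V_t=Nv_++F(t)e^{-k\kappa t^\beta}\,v .
\]
The coefficient of $v$ lies in $(0,1]$. Hence $V_t(z)\le C$, and $V_t\ge-C$
on $\partial D$, uniformly in $t$. On $\Gamma_t$ we have
$V_t=F(t)(N\psi(r)-\psi(kr)+o(1))\ge cF(t)$. Applying \eqref{stop} to $V_t$
completes the proof of \eqref{two}.

Put $S=\kappa R^\beta$. By \eqref{two}, $E_z[F(R);\,m\le S<m+1]\le C$ for all
integers $m\ge0$. Summing over $m$, we get
\begin{equation}\label{sums}
\sup_{s\in\R}E_z\frac{F(R)}{(1+|S-s|)^2}<\infty,\qquad
\lim_{s\to\infty}E_z\frac{F(R)}{(1+S)(1+|S-s|)^2}=0 .
\end{equation}
By \eqref{bdry}, $|u_\gamma(B_\tau)|\le CF(R)(1+S)^{-2}$. So
$u_\gamma(B_\tau)$ is integrable and $c(z)$ is finite.

\paragraph{Step 2: a local limit.}
We claim that, for every real Schwartz function $g$,
\begin{equation}\label{local}
\lim_{s\to\infty}E_z\bigl[F(R)\,g(S-s)\bigr]=c(z)\int_\R g .
\end{equation}
By density and the first bound in \eqref{sums}, we may assume that
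$g(\sigma)=\int\hat g(\omega)e^{i\omega\sigma}d\omega$ with
$\hat g\in C_c^\infty(\R)$. This device is borrowed from the Fourier proofs
of the renewal and Wiener--Ikehara theorems.

The entire function $\psi$ has only real zeros. Indeed, if $\psi(\xi)=0$,
then $\psi(\xi|y|)$ is a Dirichlet eigenfunction of the unit ball with
eigenvalue $\xi^2$, so $\xi^2>0$. Hence $i\omega/\psi(j+ij\omega)$ extends to
a smooth function of $\omega\in\R$, with value $-\ell$ at $0$. Define
\[
G(\xi)=\int_\R\frac{i\omega\,\hat g(\omega)}{\psi(j+ij\omega)}\,
e^{i\omega\xi}\,d\omega,\qquad
K(\xi)=-\int_0^\infty G(\xi+\sigma)\,d\sigma .
\]
Integration by parts shows that $G$ decays faster than any power in each
horizontal strip. Both functions are entire and real on $\R$, and $K'=G$. In
each horizontal strip, $K$ is bounded, decays faster than any power as
$\re\xi\to+\infty$, and tends to
\[
L=-\int_\R G=\ell\int_\R g
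\]
as $\re\xi\to-\infty$. Since
$\langle e^{ij\theta_1}e^{-\omega j\theta_1}\rangle=\psi(j+ij\omega)$, we have
$\langle e^{ij\theta_1}G(\sigma+ij\theta_1)\rangle=g'(\sigma)$. Integrating
this, and using $\langle e^{ij\theta_1}\rangle=0$, gives
\begin{equation}\label{K}
\av{e^{ij\theta_1}\bigl[K(\sigma+ij\theta_1)-K(\sigma)\bigr]}=g(\sigma),
\qquad\sigma\in\R .
\end{equation}

Let $H_s=U[F(w)K(\kappa w^\beta-s)]$. For fixed $s$, \eqref{mod} and
\eqref{taylor} show that
$|H_s(\zeta)|\le C_sF(|\zeta|)(1+|\zeta|^\beta)^{-2}$ on $\overline D$. Apply
\eqref{stop} to $H_s$ and let $t\to\infty$. The second term tends to $0$ by
\eqref{two}, and dominated convergence applies to the first by \eqref{sums}.
Thus
\begin{equation}\label{H}
H_s(z)=E_zH_s(B_\tau).
\end{equation}
Write $B_\tau=(x,y)$, $w=x+i|y|\theta_1$ and $\delta=1/(1+S)$. By \eqref{mod}
and \eqref{taylor} with $r=j$,
\[
\kappa w^\beta=S+ij\theta_1+O(\delta),\qquad
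F(w)=F(R)\bigl(e^{ij\theta_1}+O(\delta)\bigr).
\]
(For bounded $S$ these estimates are trivial.) The decay of $K'$ and
\eqref{K} now give, uniformly in $s$,
\begin{align*}
H_s(B_\tau)-K(S-s)\,u_\gamma(B_\tau)
&=\av{F(w)\bigl[K(\kappa w^\beta-s)-K(S-s)\bigr]}\\
&=F(R)\,g(S-s)+O\Bigl(\frac{\delta F(R)}{(1+|S-s|)^2}\Bigr).
\end{align*}
Take expectations and let $s\to\infty$. By \eqref{H} and dominated
convergence, the left side tends to $Lu_\gamma(z)-LE_zu_\gamma(B_\tau)$. The
error term tends to $0$ by \eqref{sums}. This proves \eqref{local}.

\paragraph{Step 3: the tail.}
Multiplying $e^{-a\sigma}$ by smooth cutoffs that approximate
$\mathbf 1_{\{\sigma>0\}}$ from above and from below, we extend \eqref{local}
to $g(\sigma)=e^{-a\sigma}\mathbf 1_{\{\sigma>0\}}$ for every $a>0$. Fix
$a\in(0,1)$ and put $s=\kappa t^\beta$. On the event $\{R>t\}=\{S>s\}$,
\[
1\le\Bigl(\frac{1+R}{1+t}\Bigr)^{\gamma}\le\Bigl(\frac Ss\Bigr)^{\gamma/\beta}
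\le e^{\gamma(S-s)/(\beta s)} .
\]
So for large $t$ we have, on this event,
\[
F(R)\,e^{-(S-s)}\le F(t)\le F(R)\,e^{-a(S-s)} .
\]
Taking expectations over $\{R>t\}$ shows that all limit points of
$F(t)P_z(R>t)$ lie in $[c(z),c(z)/a]$. Letting $a\uparrow1$ gives
$F(t)P_z(R>t)\to c(z)$. Finally, $c(z)>0$ by \eqref{two}.\qed

\end{document}
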